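\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathscr G}\newcommand{\hG}{\widehat G}\newcommand{\hD}{\widehat{\mathrm{Diff}}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\lc}{lc}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\title[Groups of germs over $\C$ vs over $\R$]{Groups of germs tangent to the identity: embeddings over $\C$ vs those over $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a finitely generated group of complex germs $z+a_2z^2+\cdots$, under composition. Can it be realized, as an abstract group, by real germs? For free groups, surface groups and limit groups there is no difference between the two fields, at least formally.

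We show that in general the answer is no, and that the dependence on the field is arithmetic:
\begin{itemize}
\item some finitely generated group of holomorphic germs tangent to the identity does not embed into the group of real formal diffeomorphisms;
\item for each number field $F$, some finitely generated group embeds into the formal diffeomorphisms over a field $K$ of characteristic zero exactly when $F$ embeds into $K$;
\item some finitely generated group embeds over $\R$ and over every $\Q_p$, but not over $\Q$.
\end{itemize}
All three statements follow from a universality theorem: any finitely generated domain of characteristic zero can be encoded in a finitely generated group of germs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic zero. Denote by $\hD(k)$ the group of formal diffeomorphisms of $(k,0)$, and by $\hG(k)$ the subgroup of those tangent to the identity. Let $G<\hG(\C)$ be the subgroup of convergent series. See \S\ref{Sec.Notation} for the conventions.

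Finitely generated subgroups of these groups appear as holonomy groups of foliations of codimension one, and one would like to know which abstract groups occur. Explicit free subgroups come from \cite{Co}. The group $\hG(\C)$ has two-generated subgroups that are neither free nor abelian, \cite{EV}. The groups of closed orientable surfaces are realized by convergent germs, real or complex, \cite{CCGS}. Every limit group embeds into $\hG(\C)$ and also into $\hG(\R)$, \cite[Theorems 1.2 and 1.5]{Br}.

The basic restrictions are also the same over the two fields. Both $\hG(\R)$ and $\hG(\C)$ are residually torsion-free nilpotent, hence bi-orderable, and their maximal abelian subgroups are malnormal, \cite{Br}. This leads to the question:
\[
\text{\emph{Does every finitely generated subgroup of $\hG(\C)$ embed into $\hG(\R)$?}}
\]
It is implicit in the parallel real and complex theorems of \cite{Br}, though we know of no place where it is stated explicitly. An embedding here is just an injective homomorphism. It need not respect orders of tangency or coefficients.

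\subsection{The results}
We answer this question in the negative, already for convergent germs, and even if the real embedding may have arbitrary multipliers. The general statement is Theorem \ref{Thm.Main}:

\medskip
\noindent\emph{For every finitely generated subring $R\subset k$ there is a finitely generated group $\Gamma<\hG(k)$ such that each embedding $\Gamma\hookrightarrow\hD(K)$ yields a ring homomorphism $R\to K$. For $k=\C$ one can take $\Gamma<G$.}
\medskip

Its main consequences are the following.
\begin{enumerate}[\bf 1.]
\item Some finitely generated subgroup of $G$ does not embed into $\hD(\R)$. (Corollary \ref{Cor.Real}.)
\item For each number field $F$ there is a finitely generated group that embeds into $\hD(K)$ if and only if $F$ embeds into $K$. (Corollary \ref{Cor.Fields}.)
\item Embeddability does not satisfy the Hasse principle. (Corollary \ref{Cor.Hasse}.)
\end{enumerate}

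\subsection{Applications}
Every finitely generated group is a quotient of a surface group. Thus, by suspension, the group in statement 1 is the holonomy group of a compact leaf of a holomorphic foliation on an open complex surface, with trivial linear holonomy. But it is not isomorphic to the holonomy group of any leaf of a real-analytic foliation of codimension one. Nor does it act faithfully on $[0,1]$ by increasing real-analytic diffeomorphisms.

\subsection{Remarks}
\begin{enumerate}[\bf i.]
\item The mechanism is visible on four germs,
\[
f=z+z^3,\qquad \tilde f=z+iz^3,\qquad g=z+z^4,\qquad \tilde g=z+iz^4 .
\]
The commutators $[\tilde f,g]$ and $[f,\tilde g]$ have the same leading term, and so do $[\tilde f,\tilde g]$ and $[f,g]^{-1}$. This expresses the equation $i^2=-1$. To pass it on to other embeddings one has to turn statements about leading terms into exact relations in a finitely generated group. That is the role of Proposition \ref{Prop.Filtration}.

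\item Reading a ring from commutators goes back to Mal'cev, \cite{Mal}. The commutator calculus in $\hG(k)$ goes back to Jennings, \cite{Je}. Automorphisms of the full groups of germs are studied in \cite{CD}. In our situation only finitely many germs are available.

\item The convergent case of Proposition \ref{Prop.Filtration} follows the plan of Mather's proof of perfectness of diffeomorphism groups, \cite{Mat}: cut a map into pieces, move the pieces by conjugation, and solve a fixed point equation. Here the cutting is done by quasiconformal maps.
\end{enumerate}

\section{Notations and conventions}\label{Sec.Notation}

\subsection{The groups}
All fields have characteristic zero. Rings and their homomorphisms are unital. We put
\[
\hD(k)=\{a_1z+a_2z^2+\cdots\in k[\![z]\!]\ :\ a_1\ne0\},\qquad \hG(k)=\{f\in\hD(k):\ a_1=1\}.
\]
The product is composition, and $[f,g]=fgf^{-1}g^{-1}$. Note that $[\hD(k),\hD(k)]\subseteq\hG(k)$. Below $\cG$ is either $\hG(k)$ (the formal case) or $G$ (the analytic case).

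The disc $\{|z|<r\}$ is denoted by $D(r)$, and its closure by $\bar D(r)$.

\subsection{Quasiconformal maps}\label{Sec.QC}
We use the measurable Riemann mapping theorem with parameters, \cite{AB}. For each $\nu\in L^\infty(\C)$ with $\|\nu\|<1$ there is a unique quasiconformal homeomorphism $f^\nu$ of $\C$ that fixes $0,1$ and satisfies $\bar\partial f^\nu=\nu\,\partial f^\nu$. It depends continuously on $\nu$, for locally uniform convergence, and $\nu\mapsto f^\nu(z)$ is holomorphic for each $z$. If $\nu=\nu'$ on an open set $U$, then $f^{\nu'}\circ(f^\nu)^{-1}$ is holomorphic on $f^\nu(U)$.

For coefficients $\nu$ that vanish on a fixed disc around $0$ we put $F^\nu:=f^\nu/(f^\nu)'(0)$. The germ of $F^\nu$ at $0$ belongs to $G$. By the Cauchy formula, $F^\nu$ has the same continuity and holomorphy properties in $\nu$.

\subsection{Holomorphic maps of Banach spaces}\label{Sec.Banach}
Take a bounded map from a ball of a Banach space to a Banach space of functions with the sup-norm. Suppose its evaluation at each point is holomorphic along complex lines. Then the map is holomorphic, by the Cauchy estimates.

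\section{The filtration, the subgroups $M(c,\Gamma)$, and their tangent vectors}

\subsection{The filtration}\label{Sec.Filtration}
For $f=z+az^{n+1}+\cdots\in\cG$ with $a\ne0$ put $\ord f=n$ and $\lc f=a$. The identity has order $\infty$. The word ``order'' always refers to this order of tangency.

The subgroups $\cG^{(n)}=\{f:\ord f\ge n\}$ are normal. The coefficient of $z^{n+1}$ is an additive homomorphism on $\cG^{(n)}$, with kernel $\cG^{(n+1)}$. Expanding $f\circ g-g\circ f$ one gets
\begin{equation}\label{Eq.Comm}
[z+az^{p+1}+\cdots,\ z+bz^{q+1}+\cdots]=z+(p-q)ab\,z^{p+q+1}+\cdots .
\end{equation}
In particular:
\begin{itemize}
\item $\cG^{(n)}$ is central modulo $\cG^{(n+1)}$;
\item if $f,g\ne1$ have different orders, then $\ord[f,g]=\ord f+\ord g$;
\item for $f\ne1$ one has $\ord(fg^{-1})>\ord f$ exactly when $\ord f=\ord g$ and $\lc f=\lc g$.
\end{itemize}

\subsection{The subgroups $M(c,\Gamma)$}\label{Sec.M}
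For an element $c$ of a group $\Gamma$, let $M(c,\Gamma)$ be the normal subgroup generated by all $[c,u]$ with $u\in\Gamma$. It is the smallest normal subgroup modulo which $c$ is central. The first property in \S\ref{Sec.Filtration} gives at once:

\begin{Lemma}\label{Lem.Transfer}
Let $\rho:\Gamma\to\hG(K)$ be a homomorphism with $\rho(c)\ne1$. Then $\ord\rho(h)>\ord\rho(c)$ for every $h\in M(c,\Gamma)$.
\end{Lemma}

Now let $c\in\cG$ with $2\le p:=\ord c<\infty$, and put $M:=M(c,\cG)\subseteq\cG^{(p+1)}$. Fix a constant $b\ne0$ and put $c_1:=[c,z+bz^2]\in M$. This element has order $p+1$. For each $n>p$ define
\[
(d_n,m_n):=(c,\ n-p)\quad\text{if }n\ne2p,\qquad\qquad (d_{2p},m_{2p}):=(c_1,\ p-1).
\]
Then $m_n\ge1$, $\ord d_n+m_n=n$ and $\ord d_n\ne m_n$. By \eqref{Eq.Comm} we get families of elements of $M$,
\begin{equation}\label{Eq.Sigma}
\sigma_n(t):=[d_n,\ z+tz^{m_n+1}]=z+\kappa_nt\,z^{n+1}+\cdots,\qquad \kappa_n\ne0 .
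\end{equation}

\subsection{Small radii}\label{Sec.Radii}
In the rest of this section $\cG=G$. Put
\[
v_n:=\partial_t\sigma_n(t)|_{t=0}=\kappa_nz^{n+1}+\cdots .
\]
Let $a=\lc c$ and $a_1=\lc c_1=(p-1)ab$. The function $\mathrm{Re}(a\theta^p)$ has finitely many zeros on the circle $|\theta|=1$. Choose $b$ so that $\mathrm{Re}(a_1\theta^{p+1})$ vanishes at none of them. Put $N:=\{c,c^{-1},c_1,c_1^{-1}\}$. These four elements are central modulo $M$.

Call a radius $r>0$ \emph{small} if:
\begin{enumerate}[(a)]
\item each $d\in N$ is holomorphic on $D(5r)$ and satisfies there $|d(z)-z|\le|z|/10$;
\item for each $z$ with $|z|=r$ there is $d\in N$ with $|d(z)|>r$;
\item $v_{p+1}$ has no zeros in $\bar D(r)\setminus\{0\}$.
\end{enumerate}
All sufficiently small $r$ have these properties. For (b) one uses the expansions
\begin{gather*}
|c^{\pm1}(r\theta)|=r\big(1\pm r^p\,\mathrm{Re}(a\theta^p)+O(r^{p+1})\big),\\
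|c_1^{\pm1}(r\theta)|=r\big(1\pm r^{p+1}\,\mathrm{Re}(a_1\theta^{p+1})+O(r^{p+2})\big),
\end{gather*}
together with a positive lower bound for $|\mathrm{Re}(a\theta^p)|+|\mathrm{Re}(a_1\theta^{p+1})|$ on the unit circle.

Fix a small $r$. Let $B$ be the Banach space, with the sup-norm, of continuous functions on $\bar D(r)$ that are holomorphic inside and are $O(z^{p+2})$ at the origin.

\subsection{The tangent vectors to $M$}
By a \emph{curve in $M$} we mean a holomorphic function $\sigma(t)(z)$ on a neighborhood of $\{0\}\times\bar D(3r)$, such that $\sigma(0)(z)=z$ and the germ of $\sigma(t)$ at $0$ lies in $M$ for all small $t$. Its \emph{tangent vector} is $\partial_t\sigma|_{t=0}\in B$. By (a), the families \eqref{Eq.Sigma} are curves in $M$.

\begin{Lemma}\label{Lem.Dense}
The tangent vectors of curves in $M$ span a dense subspace of $B$.
\end{Lemma}

\begin{proof}
Let $T$ be the closed span, and put $v:=v_{p+1}$. Take integers $i,j\ge2$ and put $g=(z+sz^i)\circ(z+s'z^j)$, with $s,s'$ small. As $M$ is normal, $g\,\sigma_{p+1}(t)\,g^{-1}$ is a curve in $M$. Its tangent vector is $(g'v)\circ g^{-1}\in T$, and it depends holomorphically on $(s,s')$. Applying $\partial_s\partial_{s'}$ at the origin we get $L_iL_jv\in T$, where $L_iw:=iz^{i-1}w-z^iw'$. With $n=i+j$ one computes
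\[
L_iL_jv=z^nv''-(n-j)z^{n-1}v'+\big(j(n+1)-2j^2\big)z^{n-2}v .
\]
Fix $n\ge6$ and take the second difference over $j=2,3,4$. It equals $-4z^{n-2}v$. Thus $T\supseteq z^4v\cdot\C[z]$.

By (c), the function $v/z^{p+2}$ has no zeros on $\bar D(r)$. Polynomials are dense in the disc algebra, so $T$ contains every element of $B$ that is $O(z^{p+6})$. Modulo these elements, $B$ is spanned by $v_{p+1},\dots,v_{p+4}$.
\end{proof}

\section{The filtration in terms of commutators}

\subsection{}
The following auxiliary statement converts an inequality of orders into a relation of finite length.

\begin{Proposition}\label{Prop.Filtration}
Let $\cG=\hG(k)$ or $\cG=G$. If $c\in\cG$ and $2\le p=\ord c<\infty$, then $M(c,\cG)=\cG^{(p+1)}$.
\end{Proposition}

The inclusion $\subseteq$ was noted in \S\ref{Sec.M}. We prove the other one, keeping the notation of that section.

\subsection{The formal case}
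We use the order-by-order scheme of finite determinacy, in which the corrections are taken from deeper and deeper subgroups; see e.g. \cite[\S5.1]{Ke}. We claim that each $h\in\cG^{(p+1)}$ has the form
\[
h=[c,u]\,[c_1,u_1],\qquad u,u_1\in\cG .
\]
For $u=u_1=1$ this holds modulo $\cG^{(p+1)}$. Suppose it holds modulo $\cG^{(n)}$, with $n>p$. Put $e=z+tz^{m_n+1}$. Replace $u$ by $ue$ if $n\ne2p$, and replace $u_1$ by $u_1e$ if $n=2p$. We have the identity $[d,ue]=[d,u]\cdot u[d,e]u^{-1}$, and $\cG^{(n)}$ is central modulo $\cG^{(n+1)}$. So, modulo $\cG^{(n+1)}$, the right hand side gets multiplied by $\sigma_n(t)$. By \eqref{Eq.Sigma}, a suitable $t\in k$ gives the equality modulo $\cG^{(n+1)}$. As $m_n\to\infty$, the successive $u,u_1$ converge $z$-adically. \qed

\subsection{Enlarging the disc of definition}
In the analytic case this recursion gives no control on convergence. Instead we show that, modulo $M$, a germ close to the identity on $D(r)$ can be replaced by a germ defined on a larger disc.

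\begin{Lemma}\label{Lem.Enlarge}
Let $r$ be small. There exist $r_1\in(r,2r)$ and a holomorphic map $\Psi$, from a neighborhood of $0\in B$ to the bounded holomorphic functions on $D(r_1)$, such that $\Psi(0)=z$, the germ of $\Psi(\varphi)$ lies in $G$, and
\[
\Psi(\varphi)\equiv z+\varphi\mod M .
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1.} (A covering.) By (b) and compactness, the circle $|z|=r$ is covered by open discs $U_1,\dots,U_m$ with the following properties. Their closures lie in $D(2r)\setminus\{0\}$. Moreover, there are elements $n_j\in N$ and a number $r_2\in(r,2r)$ with
\begin{equation}\label{Eq.Out}
|n_j|>r_2\quad\text{on }\bar U_j .
\end{equation}
Choose $0<\delta<r$ such that these discs cover the annulus $A=\{r-\delta\le|z|\le r\}$. Split $A$ into disjoint Borel sets $A_1,\dots,A_m$ with $\bar A_j\subset U_j$. Fix a smooth function $\chi$, with compact support in $D(r)$, equal to $1$ on $\bar D(r-\delta)$.

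\smallskip
\textbf{Step 2.} (Cutting into pieces.) Let $\varphi\in B$ have small norm. By the Cauchy estimates, $H:=z+\chi\varphi$ is $C^1$-close to the identity, so it is a quasiconformal diffeomorphism of $\C$. Its Beltrami coefficient
\[
\mu=\frac{\varphi\,\bar\partial\chi}{1+\partial(\chi\varphi)}
\]
is supported in $A$ and depends holomorphically on $\varphi$. Let $\nu_j$ be equal to $\mu$ on $A_1\cup\dots\cup A_j$ and to zero elsewhere. Put $F_j:=F^{\nu_j}$, see \S\ref{Sec.QC}. By uniqueness, $F_0=z$ and $F_m=H$. Therefore
\[
H=h_m\circ\dots\circ h_1,\qquad\text{where}\quad h_j:=F_j\circ F_{j-1}^{-1}.
\]
The map $h_j$ is holomorphic outside $F_{j-1}(\bar A_j)$. For small $\varphi$ this set lies in $U_j$. Thus $h_j$ is holomorphic on $\Omega_j:=D(3r)\setminus\bar U_j$, and its germ at $0$ lies in $G$. It depends continuously on $\varphi$, uniformly on $\Omega_j$, and it is the identity for $\varphi=0$.

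\smallskip
\textbf{Step 3.} (The pieces depend holomorphically on $\varphi$.) Let $\varphi$ run over a complex line with parameter $\lambda$. Fix $\lambda_0$ and $\zeta\in\Omega_j$. Take the point $z_0$ with $F_{j-1}^{\lambda_0}(z_0)=\zeta$, and put $\zeta(\lambda):=F_{j-1}^\lambda(z_0)$. Then
\[
h_j^\lambda(\zeta)-h_j^{\lambda_0}(\zeta)=\big[h_j^\lambda(\zeta)-h_j^\lambda(\zeta(\lambda))\big]+\big[F_j^\lambda(z_0)-F_j^{\lambda_0}(z_0)\big].
\]
The second bracket and $\zeta(\lambda)$ are holomorphic in $\lambda$. As $\lambda\to\lambda_0$, the derivatives $(h_j^\lambda)'$ converge to $(h_j^{\lambda_0})'$ uniformly near $\zeta$. Hence the first bracket equals
\[
-(h_j^{\lambda_0})'(\zeta)\,\zeta'(\lambda_0)\,(\lambda-\lambda_0)+o(|\lambda-\lambda_0|).
\]
So $h_j^\lambda(\zeta)$ is holomorphic in $\lambda$. Being continuous and holomorphic in each variable, it is holomorphic in $(\lambda,\zeta)$.

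\smallskip
\textbf{Step 4.} (Moving the pieces.) By (a) and \eqref{Eq.Out}, the map $n_j^{-1}$ sends $D(r_2)$ into $\Omega_j$. Therefore $\tilde h_j:=n_j\circ h_j\circ n_j^{-1}$ is holomorphic on the whole of $D(r_2)$, and close to the identity there. Fix $r_1\in(r,r_2)$. For small $\varphi$ the composition
\[
\Psi(\varphi):=\tilde h_m\circ\dots\circ\tilde h_1
\]
is defined and uniformly bounded on $D(r_1)$. It is holomorphic in $\varphi$ by Step 3 and \S\ref{Sec.Banach}. Finally, $n_j$ is central modulo $M$, so the germs $\tilde h_j$ and $h_j$ are congruent modulo $M$. Hence $\Psi(\varphi)\equiv H=z+\varphi$, as germs at $0$.
\end{proof}

\subsection{The analytic case}
Fix a small $r$. Let $B'$ be the Banach space of bounded holomorphic functions on $D(2r)$ that are $O(z^{p+2})$.

\smallskip
\textbf{Step 1.} We claim: \emph{$z+\eta\in M$ for all $\eta\in B'$ of sufficiently small norm.}

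As $M\subseteq G^{(p+1)}$, the function $\Psi(\varphi)-z$ restricts to an element of $B$. Let $S:B\to B$ be the derivative at $0$ of this restriction. It factors through the bounded holomorphic functions on $D(r_1)$, so it is compact by Montel's theorem. Thus $\mathrm{Id}-S$ has a finite-dimensional kernel and a closed image of finite codimension.

By Lemma \ref{Lem.Dense} there are curves $\tau_1,\dots,\tau_l$ in $M$ whose tangent vectors $w_1,\dots,w_l$ span a complement to this image. Put $\tau(t):=\tau_1(t_1)\circ\dots\circ\tau_l(t_l)$, and consider
\[
\Theta(\varphi,t,\eta):=\big(z+\varphi-\tau(t)\circ(z+\eta)\circ\Psi(\varphi)\big)\big|_{\bar D(r)} .
\]
The three composed maps are defined on fixed discs larger than $\bar D(r)$, and are close to the identity there. So $\Theta$ is a holomorphic map from a neighborhood of the origin in $B\times\C^l\times B'$ to $B$, and $\Theta(0,0,0)=0$. Its derivative in $(\varphi,t)$ at the origin is
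\[
(\varphi,t)\longmapsto(\mathrm{Id}-S)\varphi-\sum t_iw_i .
\]
This is surjective, with finite-dimensional kernel. By the implicit function theorem, for each small $\eta$ there exists $(\varphi,t)$ with $\Theta(\varphi,t,\eta)=0$. Then, as germs,
\[
z+\eta=\tau(t)^{-1}\circ(z+\varphi)\circ\Psi(\varphi)^{-1}\in M .
\]

\smallskip
\textbf{Step 2.} Let $h=z+\psi\in G^{(p+1)}$ be arbitrary, and put $h_s:=z+s\psi$ for $s\in[0,1]$. Choose a small $r$ such that all the inverses $h_s^{-1}$ are defined on $D(2r)$, with values in one disc on which $\psi$ is bounded. We have
\[
h_{s'}\circ h_s^{-1}=z+(s'-s)\,\psi\circ h_s^{-1},
\]
and the functions $\psi\circ h_s^{-1}$ are uniformly bounded in $B'$. By Step 1, for large $n$ all the germs $h_{(j+1)/n}\circ h_{j/n}^{-1}$, $0\le j<n$, lie in $M$. Their product is $h$. This completes the proof of Proposition \ref{Prop.Filtration}. \qed

\section{Subgroups over $k$ vs their embeddings over $K$}

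\subsection{}
We now prove the main statement.

\begin{Theorem}\label{Thm.Main}
Let $R$ be a finitely generated subring of a field $k$ of characteristic zero.
\begin{enumerate}[\bf 1.]
\item There exist a finitely generated subgroup $\Gamma<\hG(k)$ and an element $1\ne\gamma\in\Gamma$ with the following property. If $K$ is a field of characteristic zero, and $\rho:\Gamma\to\hD(K)$ is a homomorphism with $\rho(\gamma)\ne1$, then there is a ring homomorphism $R\to K$.
\item If $k=\C$, then $\Gamma$ can be chosen inside $G$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We treat both parts together, with $\cG=\hG(k)$, resp. $\cG=G$. The ring operations are first written as inequalities of orders. Proposition \ref{Prop.Filtration} then makes these inequalities hold in every representation.

\smallskip
\textbf{Step 1.} (A finite piece of the ring.) As $\Z$ is Noetherian, $R$ is finitely presented. Write each defining relation as an equality of two polynomials with non-negative integer coefficients. Let $X\subset R$ be a finite set that contains $0$, $1$, the generators, and all partial products and partial sums arising in the evaluation of these polynomials.

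It is enough to construct a map $\beta:X\to K$ with $\beta(0)=0$, $\beta(1)=1$ and
\begin{equation}\label{Eq.Beta}
\begin{aligned}
\beta(x+y)&=\beta(x)+\beta(y)&&\text{whenever }x,y,x+y\in X,\\
\beta(xy)&=\beta(x)\beta(y)&&\text{whenever }x,y,xy\in X.
\end{aligned}
\end{equation}
Indeed, the values of $\beta$ on the generators then satisfy the defining relations.

\smallskip
\textbf{Step 2.} (A finite set of germs.) For $x\in X$ put
\[
f_x=z+xz^3,\qquad g_x=z+xz^4,\qquad e=z+z^5 .
\]
Thus $f_0=g_0=1$. Let $\Sigma\subset\cG^{(2)}$ consist of the following elements, where $x,y$ run over $X\setminus\{0\}$. Their orders are computed from \eqref{Eq.Comm}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{element}&\text{order}\\ \hline
f_x,\quad g_x,\quad e&2,\quad3,\quad4\\
{[f_x,g_y]},\quad[f_x,e]&5,\quad6\\
P_x:=[[f_1,g_1],[f_x,e]]&11\\
Q_x:=[[f_1,f_x],[g_1,e]]&\ge12\\
f_xf_yf_{x+y}^{-1}\quad(\text{if }x+y\in X)&\ge3\\
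{[f_x,g_y]}\,[f_{xy},g_1]^{-1}\quad(\text{if }xy\in X)&\ge6
\end{array}
\]
Take any pair $c,h\in\Sigma$ with $\ord c<\ord h$. By Proposition \ref{Prop.Filtration}, $h$ is a finite product of elements $w[c,u]^{\pm1}w^{-1}$ with $u,w\in\cG$. Fix one such expression for each pair. Let $\Gamma_1<\cG$ be generated by $\Sigma$ and by all the elements $u,w$ that occur. Then $\Gamma_1$ is finitely generated, and $h\in M(c,\Gamma_1)$ for each of these pairs.

\smallskip
\textbf{Step 3.} (Representations tangent to the identity.) Let $\rho:\Gamma_1\to\hG(K)$ be a homomorphism that kills no element of $\Sigma\setminus\{1\}$. We construct $\beta$. By Lemma \ref{Lem.Transfer},
\begin{equation}\label{Eq.Monotone}
\ord c<\ord h\quad\Longrightarrow\quad\ord\rho(c)<\ord\rho(h)\qquad\text{for all }c,h\in\Sigma .
\end{equation}
For $x\ne0$ denote
\[
p_x=\ord\rho(f_x),\quad a_x=\lc\rho(f_x),\quad q_x=\ord\rho(g_x),\quad b_x=\lc\rho(g_x).
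\]
Put also $n=\ord\rho(e)$ and $a_0=0$. By \eqref{Eq.Monotone} we have $p_x<q_y<n$ for all $x,y\ne0$. Hence $\rho[f_x,g_y]$ has order $p_x+q_y$, and $\rho[f_x,e]$ has order $p_x+n$.

\begin{itemize}
\item \emph{All the $p_x$ are equal.} Apply \eqref{Eq.Monotone} to $[f_1,g_1]$ and $[f_x,e]$. Their images have different orders, so
\[
\ord\rho(P_x)=p_1+q_1+p_x+n .
\]
Suppose $p_x\ne p_1$. Then $\rho[f_1,f_x]$ has order $p_1+p_x$. This is smaller than $q_1+n$, the order of $\rho[g_1,e]$. Thus $\ord\rho(Q_x)=\ord\rho(P_x)$, contradicting \eqref{Eq.Monotone}. Denote the common value of the $p_x$ by $p$.

\item \emph{Sums.} Let $x,y\ne0$ and $x+y\in X$. Apply \eqref{Eq.Monotone} to $f_1$ and $f_xf_yf_{x+y}^{-1}$. The image of the latter has order $>p$. Its coefficient of $z^{p+1}$ gives
\[
a_x+a_y=a_{x+y}.
\]

\item \emph{Products.} Let $x,y\ne0$ and $xy\in X$. Apply \eqref{Eq.Monotone} to $[f_x,g_y]$ and $[f_x,g_y][f_{xy},g_1]^{-1}$. We get that $\rho[f_x,g_y]$ and $\rho[f_{xy},g_1]$ have the same order and the same leading coefficient. Thus $q_y=q_1$, and \eqref{Eq.Comm} gives
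\[
(p-q_1)\,a_xb_y=(p-q_1)\,a_{xy}b_1 .
\]
Here $p-q_1\ne0$ in $K$. The case $x=1$ gives $b_y/b_1=a_y/a_1$. Therefore $a_xa_y=a_{xy}a_1$.
\end{itemize}
So $\beta(x):=a_x/a_1$ satisfies \eqref{Eq.Beta}, the cases $x=0$ or $y=0$ being trivial.

\smallskip
\textbf{Step 4.} (Arbitrary multipliers.) For $f\in\cG$ let $\iota(f)\in\cG$ be the unique element with $\iota(f)(z)^3=f(z^3)$. Explicitly, $\iota(f)=z\cdot(f(z^3)/z^3)^{1/3}$. The map $\iota$ is an injective homomorphism $\cG\to\cG^{(3)}$. By Proposition \ref{Prop.Filtration} with $p=2$ we have $\cG^{(3)}\subseteq[\cG,\cG]$.

Write each generator of $\iota(\Gamma_1)$ as a product of commutators, and let $\Gamma<\cG$ be generated by their entries. Then $\Gamma$ is finitely generated and $\iota(\Gamma_1)\subseteq[\Gamma,\Gamma]$. Therefore, for any homomorphism $\rho:\Gamma\to\hD(K)$, the composition $\rho\circ\iota$ sends $\Gamma_1$ into $\hG(K)$. Step 3 applies to it, provided $\rho$ kills no element of $\iota(\Sigma\setminus\{1\})$.

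\smallskip
\textbf{Step 5.} (The element $\gamma$.) Any two non-trivial normal subgroups $N_1,N_2$ of $\Gamma$ intersect non-trivially. Indeed, take $1\ne s_i\in N_i$. The group $\Gamma$ has non-trivial elements of two different orders, so it has some $u\ne1$ with $\ord u\ne\ord s_2$. Replacing $s_2$ by $[s_2,u]$ if necessary, we can assume $\ord s_1\ne\ord s_2$. Then $1\ne[s_1,s_2]\in N_1\cap N_2$.

Hence there is $\gamma\ne1$ that lies in the normal closure of each element of the finite set $\iota(\Sigma\setminus\{1\})$. If $\rho(\gamma)\ne1$, then $\rho$ kills none of these elements.
\end{proof}

\subsubsection{Remarks on the scope of Theorem \ref{Thm.Main}}
\begin{enumerate}[\bf i.]
\item It is essential that $\Gamma$ is tangent to the identity. Otherwise $\C$ is trivially distinguished from $\R$ by the rotation $z\mapsto iz$.
\item The groups $\Gamma$ are finitely generated. We do not prove that they are finitely presented, although the proof uses only finitely many of their relations.
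\item In part 2 we have no control on the field generated by the coefficients of the auxiliary germs. In particular, Corollaries \ref{Cor.Fields}--\ref{Cor.Hasse} below concern formal germs.
\item The homomorphism $R\to K$ is not claimed to be injective. Thus we do not decide whether every finitely generated subgroup of $\hG(\C)$ embeds into $\hG(\bar\Q)$.
\end{enumerate}

\subsection{Examples and Corollaries}

\subsubsection{Complex vs real}
Take $R=\Z[i]\subset\C$. There is no ring homomorphism $\Z[i]\to\R$. Hence:

\begin{Corollary}\label{Cor.Real}
There is a finitely generated group $\Gamma$ of holomorphic germs tangent to the identity that does not embed into $\hD(\R)$. Moreover, one fixed non-trivial element of $\Gamma$ is killed by every homomorphism $\Gamma\to\hD(\R)$.
\end{Corollary}

\subsubsection{Prescribing the field}
Let $F$ be a field finitely generated over $\Q$. By generic smoothness, $F$ is the fraction field of a finitely generated ring $R$ for which $R\otimes\Q$ is smooth over $\Q$. Denote by $\Gamma_F<\hG(F)$ a group given by Theorem \ref{Thm.Main} for such an $R$.

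\begin{Corollary}\label{Cor.Fields}
Suppose either that $F$ is a number field and $K$ is any field of characteristic zero, or that $K$ is $\R$ or $\Q_p$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $F$ embeds into $K$;
\item $\Gamma_F$ embeds into $\hG(K)$;
\item $\Gamma_F$ embeds into $\hD(K)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1)$\Rightarrow$(2) apply the field embedding to the coefficients. The implication (2)$\Rightarrow$(3) is trivial. Assume (3). Theorem \ref{Thm.Main} gives a homomorphism $R\otimes\Q\to K$. If $F$ is a number field, then $R\otimes\Q=F$, and we get (1).

Let $K$ be $\R$ or $\Q_p$. We have a $K$-point of the smooth variety $\mathrm{Spec}(R\otimes\Q)$, of dimension $d$ say. Take \'etale coordinates $x_1,\dots,x_d\in R\otimes\Q$ at this point. By the implicit function theorem, their values at the nearby $K$-points fill an open subset of $K^d$. This subset contains a tuple that is algebraically independent over $\Q$. The corresponding homomorphism $R\otimes\Q\to K$ has image of transcendence degree $d$. So it is injective, and it extends to $F$.
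\end{proof}

\begin{Corollary}
Let $k$ be algebraic over $\Q$. Every finitely generated subgroup of $\hG(k)$ embeds into $\hG(K)$ if and only if $k$ embeds into $K$. In particular, a number field $k$ is determined, among number fields, by the isomorphism classes of finitely generated subgroups of $\hG(k)$.
\end{Corollary}

\begin{proof}
One direction is clear. For the other, Corollary \ref{Cor.Fields} shows that the set of embeddings $F\to K$ is non-empty for each number field $F\subseteq k$. These sets are finite, so their inverse limit is non-empty.
\end{proof}

\subsubsection{Local vs global}

\begin{Corollary}\label{Cor.Hasse}
There is a finitely generated group that embeds into $\hG(\R)$ and into $\hG(\Q_p)$ for every prime $p$, but does not embed into $\hD(\Q)$.
\end{Corollary}

\begin{proof}
The smooth projective cubic $3x^3+4y^3+5w^3=0$ has points over $\R$ and over every $\Q_p$, but none over $\Q$, \cite{Se}. By smoothness it has local points with $w\ne0$. Take $R=\Z[x,y]/(3x^3+4y^3+5)$, with fraction field $F$, and the corresponding group $\Gamma_F$. As in the proof of Corollary \ref{Cor.Fields}, the field $F$ embeds into $\R$ and into each $\Q_p$. Hence $\Gamma_F$ embeds into $\hG(\R)$ and into each $\hG(\Q_p)$. An embedding into $\hD(\Q)$ would give a homomorphism $R\to\Q$, that is, a rational point of the cubic.
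\end{proof}

\end{document}
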